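\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\cH}{{\mathcal H}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\lct}{\mathrm{lct}}
\newcommand{\glct}{\mathrm{glct}}
\newcommand{\iddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\vp}{\varphi}
\newcommand{\eps}{\epsilon}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ver}{Ver}
\DeclareMathOperator{\co}{co}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{A short proof of Tian stabilization for toric Fanos}
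\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Jin and Rubinstein proved that the quantized equivariant
$\alpha$-invariants of a toric Fano manifold all coincide with Tian's
equivariant $\alpha$-invariant, and computed their common value. We give a
short elementary proof. The lower bound comes from two tangent planes of a
convex function, and the upper bound from translating along the group
average of one ray generator. Neither Demailly's theorem nor a formula for
the singularity exponents of monomial linear systems is needed.
\end{abstract}

\tableofcontents

\section{Introduction}

This note gives a direct proof of the main theorem of Jin--Rubinstein
\cite{JR}. It uses the textbook description of a toric Fano manifold, the
fact that a convex function lies above its tangent planes, and the monotone
convergence theorem.

\subsection{The stabilization problem}

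Let $X$ be a Fano manifold of dimension $n$ and let $G\subset\Aut X$ be a
compact subgroup. Fix a smooth positive volume form $\mu$ and a smooth
$G$-invariant Hermitian metric $h$ on $-K_X$ with curvature
$\omega=-\iddbar\log h>0$. Write $\cH^G$ for the set of smooth
$G$-invariant functions $\vp$ with $\omega+\iddbar\vp>0$. When $-kK_X$ is
very ample, $\cH^G$ contains
$$
\cH_k^G:=\Big\{\vp=\frac1k\log\sum_j|s_j|^2_{h^k}\,:\,
\{s_j\}\text{ is a basis of }H^0(X,-kK_X),\
\vp\text{ is $G$-invariant}\Big\}.
$$
Put $I_c(\vp):=\int_Xe^{c(\sup\vp-\vp)}d\mu$, a nondecreasing function of
$c$. Tian's invariants \cite{Tian87,Tian90} are
$$
\alpha_G:=\sup\Big\{c>0\,:\,\sup_{\cH^G}I_c<\infty\Big\},\qquad
\alpha_{k,G}:=\sup\Big\{c>0\,:\,\sup_{\cH_k^G}I_c<\infty\Big\}.
$$
They do not depend on the choices made: a change of Hermitian metric adds
one fixed bounded function to all the potentials, and any two volume forms
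are comparable. The inclusion $\cH_k^G\subset\cH^G$ gives
\begin{equation}\label{TrivialEq}
\alpha_G\le\alpha_{k,G}.
\end{equation}
The following question goes back to Tian \cite[Question 1]{Tian90}, who
took $G$ to be maximal compact.

\begin{problem}\label{TianProb}
Does equality hold in \eqref{TrivialEq} once $k$ is large?
\end{problem}

\subsection{Results}

From now on $X$ is toric. Let $v_1,\ldots,v_d\in N$ be the primitive
generators of the rays of its fan, let $M$ be the lattice dual to $N$, and
let
\begin{equation}\label{PEq}
P:=\{u\in M_\RR\,:\,\lan u,v_i\ran\ge-1\text{ for all }i\}
\end{equation}
be the anticanonical polytope. Let $H$ be a subgroup of the finite group
$\Aut P\subset GL(M)$ of lattice symmetries of $P$, and set
$$
G(H):=H\ltimes(S^1)^n\subset\Aut X,\qquad
\pi_H:=\frac1{|H|}\sum_{\eta\in H}\eta.
$$
We write $P^H$ for the set of $H$-fixed points of $P$, $\Ver$ for the set
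of vertices, and $\co$ for the convex hull.

\begin{theorem}[{Jin--Rubinstein \cite[Theorem 1.4]{JR}}]\label{MainThm}
For every toric Fano manifold $X$, every subgroup $H\subset\Aut P$, and
every integer $k\ge1$,
\begin{equation}\label{MainEq}
\begin{aligned}
\alpha_{k,G(H)}=\alpha_{G(H)}
&=\sup\Big\{c\in(0,1)\,:\,-\frac c{1-c}P^H\subset P\Big\}\\
&=\min_{u\in\Ver P^H}\frac1{1+\max_i\lan u,v_i\ran}\\
&=\min_{u\in\pi_H(\Ver P)}\frac1{1+\max_i\lan u,v_i\ran}.
\end{aligned}
\end{equation}
\end{theorem}

The three expressions on the right are different ways of writing the number
\begin{equation}\label{abEq}
a:=\frac1{1+b},\qquad\text{where}\quad
b:=\max_{u\in P^H}\max_i\lan u,v_i\ran.
\end{equation}
Since $0\in P^H$, we have $b\ge0$ and $0<a\le1$. In view of
\eqref{TrivialEq}, two one-sided estimates suffice: $\alpha_{G(H)}\ge a$ and
$\alpha_{k,G(H)}\le a$. The first does not involve $k$, and follows from a
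pointwise bound on invariant potentials (Proposition \ref{PointwiseProp}).
For the second, the obstacle is that the points of $P^H$ at which $b$ is
attained need not lie in $k^{-1}M$. We avoid it by averaging the ray
generator $v_i$ over $H$. The result is an $H$-invariant linear function
whose maximum on \emph{all} of $P$ is $b$. That maximum is attained at
vertices of $P$, and these give sections of $-kK_X$ for every $k$
(Lemma \ref{AverageLem}).

The same lemmas yield the other two results stated in the introduction of
\cite{JR}, on algebraic thresholds and on Grassmannian invariants
(Corollaries \ref{glctCor} and \ref{GrassCor}).

\bigskip
\noindent
{\bf Relation to earlier works.}
The proof in \cite{JR} first describes all elements of $\cH_k^{G(H)}$ and
reduces $\alpha_{k,G(H)}$ to the singularity exponents of $H$-orbits of
monomials. It then computes the exponent of an arbitrary set of monomials,
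truncated at $1$, using support functions and separating hyperplanes, and
projects to the $H$-fixed subspace. The equality with $\alpha_{G(H)}$ is
obtained by identifying $\alpha_{k,G(H)}$ with an algebraic threshold and
invoking Demailly's theorem \cite[Appendix A]{CS08}. None of these steps is
used here. We do retain the reference metric of \cite{BS99,Song}, the device
of letting some coefficients of a potential tend to zero \cite{Song,JR},
and the insight of \cite{JR} that integrality of $\Ver P$ is the reason for
independence of $k$.

The value of $\alpha_{G(\Aut P)}$ was found by Song \cite{Song}, using the
Bergman kernel expansion; see Delcroix \cite{Delcroix} and Li--Shi--Yao
\cite{LSY} for extensions. Song also stated stabilization for large $k$,
but, as explained in \cite{JR}, his argument covers only sufficiently
divisible $k$. Li--Zhu \cite{LiZhu} treated divisible $k$ on group
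compactifications, and also for the toric Grassmannian invariants.

Our lower bound is a streamlined form of an argument of
Batyrev--Selivanova \cite[\S3]{BS99}. They proved Proposition
\ref{PointwiseProp} for symmetric $X$, where $b=0$, by showing that
gradients lie in $P$, taking a limit of tangent planes along a maximizing
sequence, and averaging over the group. We keep their first step and replace
the other two by evaluation at the origin. The idea of evaluating an
invariant convex potential at a fixed point of the group appears, again for
$b=0$, in Donaldson's note \cite{Don}. What the present note adds is the
upper bound of \S\ref{UpperSec}, and the observation that these two
elementary estimates together prove all of Theorem \ref{MainThm}.

\bigskip
\noindent
{\bf Organization.}
Section \ref{ToricSec} transfers the problem to $\RR^n$. Theorem
\ref{MainThm} is proved in \S\ref{ProofSec}. The two corollaries are derived
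in \S\ref{AlgSec}, and \S\ref{ExamplesSec} illustrates the averaging step on
two surfaces.

\section{Toric and convex set-up}\label{ToricSec}

\subsection{Toric algebra}

Fix a basis of $N$. On the open orbit $(\CC^*)^n\subset X$ write
$z_j=e^{x_j/2+\sqrt{-1}\theta_j}$, so that $x\in N_\RR=\RR^n$ and
$|z^u|^2=e^{\lan u,x\ran}$ for $u\in M$. Put $P_k:=P\cap k^{-1}M$. We use the
following standard facts about toric Fano manifolds; see \cite{Ful} and
\cite[\S3]{BS99}.
\begin{itemize}
\item $P$ is a compact polytope with $0$ in its interior, and
$\Ver P\subset M$.
\item $-K_X$ is very ample, and $H^0(X,-kK_X)$ has the basis
$$
s_{k,u}:=z^{ku}\,
(z_1\partial_{z_1}\wedge\cdots\wedge z_n\partial_{z_n})^{\otimes k},
\qquad u\in P_k.
$$
\item An element $\eta\in H$ acts on $X$ by a monomial change of
coordinates. It sends $s_{k,u}$ to $\pm s_{k,\eta u}$ and acts linearly on
$x$, with $\lan\eta u,\eta x\ran=\lan u,x\ran$.
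\end{itemize}
We identify an $(S^1)^n$-invariant function on $X$ with the function of $x$
that it defines on the open orbit.

\subsection{The reference potential}

Let $h$ be the pull-back of the Fubini--Study metric under the embedding
given by the $s_{1,u}$, and let $\mu$ be the volume form that $h$, being a
metric on $-K_X$, determines. In terms of the $H$-invariant function
$$
\psi(x):=\log\sum_{u\in P_1}e^{\lan u,x\ran},
$$
on the open orbit we have
\begin{equation}\label{hEq}
|s_{k,u}|^2_{h^k}=e^{k\lan u,x\ran-k\psi},\qquad
\omega=\iddbar\psi,\qquad d\mu=e^{-\psi}dx\,d\theta.
\end{equation}
In particular $h$ is $G(H)$-invariant. We scale $\mu$ so that $d\theta$ has
mass one. The open orbit is dense and has full measure, so for
$\vp\in\cH^{G(H)}$,
\begin{equation}\label{IcEq}
I_c(\vp)=\int_{\RR^n}e^{c(\sup\vp-\vp)-\psi}dx.
\end{equation}
For such $\vp$ the function $f=\psi+\vp$ is smooth and $H$-invariant on
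$\RR^n$. It is convex, because the positive form $\omega+\iddbar\vp$ has
coefficients $f_{x_jx_l}/(z_j\bar z_l)$.

For $u\in M_\RR$ put $\|u\|:=\max_i\lan u,v_i\ran$, so that
$b=\max_{P^H}\|\cdot\|$. By \eqref{PEq}, for $t>0$,
\begin{equation}\label{GaugeEq}
-u/t\in P\quad\Longleftrightarrow\quad\|u\|\le t.
\end{equation}
Since $P$ is bounded, it follows that $\|u\|\ge0$.

\begin{lemma}\label{psiLem}
The function $\psi$ has the following properties.
\begin{itemize}
\item[(i)] $\lan u,x\ran\le\psi(x)$ for all $u\in P$.
\item[(ii)] $\lan u,x\ran\ge-t\psi(x)$ whenever $\|u\|\le t$.
\item[(iii)] $e^{-\delta\psi}$ is integrable on $\RR^n$ for every $\delta>0$.
\item[(iv)] If $w\in N_\RR$ and $\lan\,\cdot\,,w\ran\ge-1$ on $P$, then
$\psi(x-tw)\le\psi(x)+t$ for all $t\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
Each vertex of $P$ contributes a term to the sum defining $\psi$, so (i)
holds on $\Ver P$ and hence on $P$. For (ii), apply (i) to $-u/t'$ with
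$t'>t$, and let $t'\downarrow t$. Since $P$ contains a ball of some radius
$r>0$ about $0$, (i) gives $\psi(x)\ge r|x|$, whence (iii). In (iv), the
translation multiplies each term of the sum by at most $e^t$.
\end{proof}

\section{Estimating invariant potentials}\label{ProofSec}

\subsection{Two tangent planes}

\begin{proposition}\label{PointwiseProp}
Every $\vp\in\cH^{G(H)}$ satisfies $\sup\vp-\vp\le(1+b)\psi$ on $\RR^n$.
\end{proposition}

\begin{proof}
Let $f=\psi+\vp$. By convexity and Lemma \ref{psiLem}(iv), for all $x$, all
$i$, and $t>0$,
$$
f(x)-t\lan\nabla f(x),v_i\ran\le f(x-tv_i)\le\psi(x)+t+\sup\vp.
$$
Dividing by $t$ and letting $t\to\infty$ shows that $\nabla f(x)\in P$.
Since $f$ is $H$-invariant and $H$ fixes the origin, $\nabla f(0)\in P^H$,
so $\|\nabla f(0)\|\le b$. Now $f$ lies above its tangent planes at $0$ and
at $x$. Together with Lemma \ref{psiLem}(i)--(ii), this gives
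$$
-b\psi(x)\le\lan\nabla f(0),x\ran\le f(x)-f(0)
\le\lan\nabla f(x),x\ran\le\psi(x).
$$
Subtracting $\psi(x)$ yields $-(1+b)\psi\le\vp-f(0)\le0$. Thus
$\sup\vp\le f(0)\le\vp+(1+b)\psi$.
\end{proof}

\subsection{Averaging a ray generator}\label{UpperSec}

\begin{lemma}\label{AverageLem}
There are a nonempty $H$-invariant set $S\subset P\cap M$ and a nonzero
vector $w\in N_\RR$ such that
\begin{equation}\label{SwEq}
\lan\,\cdot\,,w\ran\ge-1\ \text{ on }P,\qquad
\lan\,\cdot\,,w\ran=b\ \text{ on }S.
\end{equation}
\end{lemma}

\begin{proof}
If $b=0$, take $S=\{0\}$ and $w=v_1$. If $b>0$, choose $u_0\in P^H$ and $i$
with $\lan u_0,v_i\ran=b$, and put
$$
w:=\frac1{|H|}\sum_{\eta\in H}\eta v_i,\qquad\text{so that}\quad
\lan u,w\ran=\lan\pi_Hu,v_i\ran.
$$
This linear function of $u$ is $H$-invariant. On $P$ it takes values in
$[-1,b]$, because $\pi_H(P)\subset P^H$ by convexity of $P$. At $u_0$ it
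equals $b$. So $w\ne0$, and the maximum over $P$ is $b$. Let $S$ be the set
of vertices of $P$ at which this maximum is attained.
\end{proof}

For a nonempty set $S\subset P_k$ put
$$
f_{k,S}(x):=\frac1k\log\sum_{u\in S}e^{k\lan u,x\ran}.
$$

\begin{lemma}\label{DivergeLem}
If a nonempty set $S\subset P_k$ satisfies \eqref{SwEq} for some $w\ne0$,
then
$$
\int_{\RR^n}e^{-af_{k,S}-(1-a)\psi}dx=\infty.
$$
\end{lemma}

\begin{proof}
Let $g=af_{k,S}+(1-a)\psi$. We have $f_{k,S}(x-w)=f_{k,S}(x)-b$, and
$\psi(x-w)\le\psi(x)+1$ by Lemma \ref{psiLem}(iv). Since $1-a=ab\ge0$, it
follows that $g(x-w)\le g(x)$. Take a ball $B$ of diameter less than $|w|$.
The balls $B-jw$, $j\in\NN$, are disjoint, and the integral of $e^{-g}$ over
each of them is at least $\int_Be^{-g}dx>0$.
\end{proof}

\subsection{Proof of stabilization}

\begin{proof}[Proof of Theorem \ref{MainThm}]
{\it Step 1: $\alpha_{G(H)}\ge a$.}
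Let $0<c<a$. By \eqref{IcEq} and Proposition \ref{PointwiseProp},
$$
I_c(\vp)\le\int_{\RR^n}e^{-(1-c/a)\psi}dx
\qquad\text{for all }\vp\in\cH^{G(H)}.
$$
The right-hand side is finite by Lemma \ref{psiLem}(iii).

\medskip
\noindent
{\it Step 2: $\alpha_{k,G(H)}\le a$.}
Take $S\subset P\cap M\subset P_k$ from Lemma \ref{AverageLem}, and let
$\eps>0$. In the monomial basis, multiply each $s_{k,u}$ with $u\notin S$ by
$\sqrt\eps$. By \eqref{hEq}, the potential of the new basis is
$$
\vp_\eps=\frac1k\log\Big(\sum_{u\in S}e^{k\lan u,x\ran}
+\eps\sum_{u\in P_k\setminus S}e^{k\lan u,x\ran}\Big)-\psi.
$$
It belongs to $\cH_k^{G(H)}$, because $S$ and $P_k$ are $H$-invariant. We
have $\sup\vp_\eps\ge\vp_\eps(0)\ge-\psi(0)$, and $\vp_\eps$ decreases to
$f_{k,S}-\psi$ as $\eps\downarrow0$. By monotone convergence and Lemma
\ref{DivergeLem},
$$
I_a(\vp_\eps)\ge e^{-a\psi(0)}\int_{\RR^n}e^{-a\vp_\eps-\psi}dx
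\longrightarrow\infty.
$$
Hence $I_c$ is unbounded on $\cH_k^{G(H)}$ for every $c\ge a$.

\medskip
\noindent
{\it Step 3: the formulas.}
Steps 1 and 2 and \eqref{TrivialEq} give
$a\le\alpha_{G(H)}\le\alpha_{k,G(H)}\le a$. It remains to recognize $a$ in
\eqref{MainEq}. For $c\in(0,1)$, \eqref{GaugeEq} shows that
$-\frac c{1-c}P^H\subset P$ if and only if $b\le\frac{1-c}c$, that is,
$c\le a$. So the supremum in \eqref{MainEq} is $a$. Next, $P^H=\pi_H(P)$ is
the convex hull of $\pi_H(\Ver P)$, and also of $\Ver P^H$. The convex
function $\|\cdot\|\ge0$ therefore has maximum $b$ on each of these two
sets, so both minima in \eqref{MainEq} equal $a$.
\end{proof}

\section{Algebraic and Grassmannian invariants}\label{AlgSec}

For a nonzero subspace $V\subset H^0(X,-kK_X)$ with basis $\{s_j\}$, let
$\lct|V|$ be the supremum of the $c>0$ for which
$(\sum_j|s_j|_{h^k}^2)^{-c}$ is integrable on $X$. Following \cite{JR}, let
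$\glct_{k,G}$ be the infimum of $k\,\lct|V|$ over all nonzero $G$-invariant
$V$. Let $\alpha_{k,m,G}$ be the infimum over those of dimension $m$, with
$\inf\emptyset=\infty$.

The torus acts on the $s_{k,u}$ by distinct characters. So the nonzero
$G(H)$-invariant subspaces are the spans $V_S$ of $\{s_{k,u}\}_{u\in S}$,
where $S\subset P_k$ is nonempty and $H$-invariant. By \eqref{hEq},
$$
k\,\lct|V_S|=\sup\Big\{c>0\,:\,
\int_{\RR^n}e^{-cf_{k,S}-(1-c)\psi}dx<\infty\Big\}.
$$
Thus $k\,\lct|V_S|\le a$ whenever Lemma \ref{DivergeLem} applies to $S$. In
the other direction, for $u\in\co S$ we have
$f_{k,S}\ge\lan u,\,\cdot\,\ran\ge-\|u\|\psi$ by Lemma \ref{psiLem}(ii).
Hence Lemma \ref{psiLem}(iii) gives
\begin{equation}\label{lctLowerEq}
k\,\lct|V_S|\ge\frac1{1+\|u\|}\qquad\text{for all }u\in\co S.
\end{equation}

\begin{corollary}[{\cite[Proposition 1.3]{JR}}]\label{glctCor}
For all $k\ge1$, $\glct_{k,G(H)}=\alpha_{k,G(H)}$.
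\end{corollary}

\begin{proof}
The barycenter of an $H$-invariant set $S$ lies in $P^H$, so
\eqref{lctLowerEq} gives $k\,\lct|V_S|\ge a$. Equality holds for the set of
Lemma \ref{AverageLem}.
\end{proof}

\begin{corollary}[{\cite[Theorem 1.6]{JR}}]\label{GrassCor}
If $\|\cdot\|$ attains its maximum over $P$ only at vertices, then
$\alpha_{k,m,(S^1)^n}>\alpha_{(S^1)^n}$ for all $k\ge1$ and $m\ge2$.
Otherwise, $\alpha_{k,m,(S^1)^n}=\alpha_{(S^1)^n}$ for all $k,m\ge1$ with
$k\ge m-1$.
\end{corollary}

In \cite{JR} this is stated with the non-equivariant invariant $\alpha$,
which is identified there with $\alpha_{(S^1)^n}$ by a formula of
Blum--Jonsson.

\begin{proof}
Take $H$ trivial, so that $b=\max_P\|\cdot\|$ and $a=\alpha_{(S^1)^n}$. If
$|S|\ge2$, the barycenter $u$ of $S$ is not a vertex of $P$. In the first
case this forces $\|u\|<b$, so $k\,\lct|V_S|>a$ by \eqref{lctLowerEq}. The
claim follows since $P_k$ has finitely many subsets.

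In the second case, for some $i$ the face $\{u\in P:\lan u,v_i\ran=b\}$
contains a point that is not a vertex, and hence contains an edge of $P$.
This edge has endpoints in $M$, so it contains at least $k+1\ge m$ points of
$P_k$. Let $S$ consist of $m$ of them. Lemma \ref{DivergeLem} applies with
$w=v_i$, so $\alpha_{k,m,(S^1)^n}\le a$. The reverse inequality follows from
\eqref{lctLowerEq}.
\end{proof}

\section{Examples}\label{ExamplesSec}

In both examples $n=2$, and $H$ is generated by the exchange of the two
coordinates.

\begin{example}
For $\PP^1\times\PP^1$ we have $P=[-1,1]^2$ and $b=1$, attained by the ray
generator $(1,0)$. The edge of $P$ on which this generator is maximal is not
$H$-invariant. Averaging gives $w=(\frac12,\frac12)$ and the invariant set
$S=\{(1,1)\}$. Here $\alpha_{k,G(H)}=\frac12$ for all $k$.
\end{example}

\begin{example}
The blow-up of $\PP^2$ at a point has ray generators $(1,0)$, $(0,1)$, and
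$\pm(1,1)$. The segment $P^H$ has endpoints $\pm(\frac12,\frac12)$, so $b=1$
and $a=\frac12$. For odd $k$, every $H$-fixed $u\in P_k$ has
$\|u\|\le1-\frac1k$. By \eqref{lctLowerEq}, no invariant monomial of degree
$k$ then computes $a$. Lemma \ref{AverageLem}, applied to the generator
$(1,1)$, gives $w=(1,1)$ and $S=\{(2,-1),(-1,2)\}$. The pencil $V_S$
computes $a$ in every degree.
\end{example}

\end{document}
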